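\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\sat{\text{ is satisfiable}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{question}{Question}

\begin{document}

\title{Random $k$-SAT and the Power of Unused Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the Achlioptas process for $k$-SAT, a few random clauses are offered at each step and an on-line rule keeps one of them. Perkins proved that a bounded number of choices is enough to keep the formula satisfiable beyond the threshold of random $k$-SAT. We give a short proof by direct comparison with the uniform random formula. It treats every $k \ge 2$ alike, and uses no reduction to 2-SAT and no numerical comparison of thresholds. It also shows that two choices suffice for every $k$, which answers a question of Perkins and of Dani, D\'iaz, Hayes and Moore.
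\end{abstract}

\section{Introduction}

Many random structures change abruptly as their density grows. The first example was the giant component, which Erd\H{o}s and R\'enyi \cite{ER} showed to appear in a random graph on $n$ vertices at about $n/2$ edges. For a formula $U_m$ made of $m$ independent, uniformly random $k$-clauses on $n$ variables, the corresponding event is the loss of satisfiability. By a theorem of Friedgut \cite{Friedgut}, there is a sequence $r_k=r_k(n)$ such that for each fixed $\eps>0$,
\begin{equation}
\label{eq:threshold}
\Pr\left[U_{(r_k-\eps)n}\sat\right]\to 1, \qquad \Pr\left[U_{(r_k+\eps)n}\sat\right]\to 0 .
\end{equation}
Carenini \cite{Carenini} recently proved that $r_k(n)$ converges, though we will not need this.

Achlioptas asked whether a little choice can move such a threshold. Bohman and Frieze \cite{BF} showed that it can for graphs: choosing one of two random edges at each step postpones the giant component. Sinclair and Vilenchik \cite{SV} obtained the analogue for 2-SAT. The main theorem of Perkins \cite[Theorem 1]{Perkins} extends it to every $k$, with five choices for $3\le k\le 6$ and three for $k\ge 7$. Dani, D\'iaz, Hayes and Moore \cite{DDHM} then showed that three choices always suffice and, by integrating differential equations numerically, that two suffice for $3\le k\le 50$ ($k\le 25$ in their preprint). Both papers ask whether two choices suffice for all $k$. Chatterjee \cite{Chatterjee} has since studied rules that treat positive and negative literals symmetrically.

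The proofs for general $k$ in \cite{Perkins,DDHM,Chatterjee} share one plan. The rule selects clauses by their signs, and each clause is cut down to two literals. The resulting biased 2-SAT formula is shown to be satisfiable up to an explicit density, either by counting paths and bicycles in its implication graph as in \cite{CR}, or by quoting a theorem of Mossel and Sen \cite{MS}. That density is then compared, case by case, with upper bounds on $r_k$. For $k=3$, both \cite{Perkins} and \cite{DDHM} need a bound better than the plain first moment bound.

Our proof never exhibits a density at which the formula is satisfiable. We show only that the rule saves a linear number of clauses relative to the uniform formula, wherever the threshold may lie. The saving comes from variables that have not yet been used.

Several ingredients are borrowed. Like the Bohman--Frieze rule, ours tests the first offer against the unused vertices (here variables) and otherwise takes the second offer unseen. The preference for positive literals comes from \cite{Perkins}, whose last section also suggests, without analysis, testing whether literals have appeared before. Discarding a clause that has a variable to itself is a case of the pure literal rule (see \cite{BFU}). Separating two thresholds without locating either is a familiar strategy in percolation \cite{AG}, and the marking in Step 2 below adapts a standard way of comparing bond and site percolation. A different comparison with the uniform model is used in \cite{DDHM} to lower the threshold.

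The paper contributes two things:
\begin{enumerate}
\item A short proof of Perkins's theorem, with no case distinctions and no analysis of 2-SAT or of any algorithm.
\item By the same argument, a reduction of the number of choices to two for every $k\ge 2$, which is best possible.
\end{enumerate}

\section*{Notation}

Throughout, $k\ge2$ is fixed and $n\to\infty$, and `whp' means with probability tending to $1$. We omit rounding. A clause is a disjunction of $k$ literals on distinct variables, listed in some order. Its \emph{head} is the variable of its first literal, and it is \emph{positive} if none of its literals is negated. A clause in a list is \emph{new} if no earlier clause of that list has the same head. We identify a list of clauses with their conjunction.

\section{Choosing Clauses: The Model}

An $l$-clause Achlioptas process builds formulas $\Phi_0,\Phi_1,\dots$ as follows.
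\begin{enumerate}
\item $\Phi_0$ has no clauses.
\item At step $i$ we are offered $l$ uniformly random clauses, independent of each other and of the past.
\item A rule picks one of them, and $\Phi_i$ is $\Phi_{i-1}$ with this clause appended.
\end{enumerate}
This is the model of \cite{Perkins}. The rule may use the whole history and its own randomness, and it need not be efficient, but it cannot see future offers. Our use of ordered clauses is harmless, since a rule can put the literals of each offer in a random order itself.

\section{Results}

\begin{thm}
\label{thm:main}
For every $k\ge 2$ there are a constant $\eps>0$ and a $2$-clause Achlioptas rule under which $\Phi_{(r_k+\eps)n}$ is satisfiable whp.
\end{thm}

A rule can ignore all offers but the first two, so the same holds for every $l\ge2$. Theorem \ref{thm:main} therefore contains Theorem 1 of \cite{Perkins}. (The value $l=1$ stated there for $k=2$ is a misprint for the value $l=2$ used in its proof. With $l=1$ the process is uniform random $k$-SAT.)

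\section{Proofs}

Theorem \ref{thm:main} follows from a comparison that does not mention the threshold.

\begin{lem}
\label{lem:main}
For every $k\ge 2$ there is $\eps\in(0,1)$ such that, for any $m=m(n)$ with $n/2\le m\le 2^kn$, some $2$-clause rule achieves
\[
\Pr[\Phi_m\sat]\ \ge\ \Pr[U_{m-2\eps n}\sat]-o(1).
\]
\end{lem}

To deduce the theorem, take $m=(r_k+\eps)n$; the right-hand side then tends to $1$ by (\ref{eq:threshold}). This $m$ is in the permitted range for large $n$, by the classical bounds $1/2-o(1)\le r_k\le 2^k\ln 2+o(1)$.\footnote{The upper bound holds because $U_m$ has $2^n(1-2^{-k})^m$ solutions in expectation. For the lower bound, join the first two variables of each clause by an edge. At a fixed density below $1/2$, whp no component has more than one cycle \cite{ER}, so each clause can be given a variable of its own. Any positive constant bounds would serve equally well.}

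Here is the idea behind the lemma. At any bounded density a constant fraction of the variables is still unused. A positive clause with an unused head is free, since we can set its head to true, and it stays free unless that variable turns up later. We therefore collect such clauses only in a short final stretch of the process. Then only a small fraction of their heads turn up later, and we will see that the clauses affected do no more harm than twice as many uniform clauses.

\begin{proof}[Proof of Lemma \ref{lem:main}]
Put
\[
\theta=\tfrac15\,2^{-k}e^{-k2^k},\qquad s=\tfrac14\theta^k n,\qquad \eps=\tfrac14\theta^{k+1},
\]
so that $\theta s=\eps n$. The rule is as follows.
\begin{itemize}
\item In each of the first $m-s$ steps, take the second offer.
\item Let $A_1,\dots,A_s$ be the first offers of the remaining $s$ steps. Take $A_i$ if it is positive, it is new in this list, and its head does not occur in $\Phi_{m-s}$. We then call $A_i$ a \emph{bonus} clause. Otherwise take the second offer.
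\end{itemize}
The rule never looks at a second offer before taking it. So we may read the second offers that it takes, in order, from a sequence $B_1,B_2,\dots$ of independent uniform clauses, independent of the $A_i$. Let
\[
N=m-4\eps n,\qquad \Psi=B_1\wedge\dots\wedge B_N ,
\]
and note that $N\ge m-s\ge n/3$.

\medskip
\noindent\emph{Step 1: whp every clause of $\Phi_m$ is a bonus clause or lies in $\Psi$.}
The probability that $A_i$ is a bonus clause is
\[
2^{-k}\left(1-\tfrac1n\right)^{i-1}\left(1-\tfrac kn\right)^{m-s}\ \ge\ 2^{-k}\left(1-\tfrac kn\right)^{m}\ \ge\ 5\theta-o(1),
\]
so the number $X$ of bonus clauses has mean at least $(5\eps-o(1))n$. Now $X$ is a function of the $m$ independent clauses $B_1,\dots,B_{m-s},A_1,\dots,A_s$, and changing one of them changes $X$ by at most $k$. The bounded differences inequality \cite{McD} gives $\Pr[X\le \E X-\lambda]\le e^{-2\lambda^2/(k^2m)}$ for $\lambda>0$. Hence whp $X\ge4\eps n$, and then the rule takes at most $N$ second offers.

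\medskip
Call a variable \emph{late} if it occurs in $\Psi$ but not in $\Phi_{m-s}=B_1\wedge\dots\wedge B_{m-s}$.

\medskip
\noindent\emph{Step 2: whp the late variables lie in a sparse random set $Z$.}
We generate $B_1,\dots,B_N$ in a particular way, independently of the $A_i$. Draw a list $\Psi'$ of $N$ independent uniform clauses, and independently mark each of its $kN$ literal positions with probability $\theta$. Move the clauses with all $k$ positions marked to the end of the list, and let $B_1,\dots,B_N$ be the result. The reordering depends only on the marks, so these clauses are independent and uniform, as required.

Put a variable in $Z$ if its first occurrence in $\Psi'$ is marked. If it does not occur in $\Psi'$, put it in $Z$ independently with probability $\theta$. Given $\Psi'$, different variables consult different marks. Thus $Z$ contains each variable independently with probability $\theta$, and \emph{$Z$ is independent of $\Psi'$}.

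The number of fully marked clauses is binomial with mean $\theta^kN\ge 4s/3$, so whp it is at least $s$. In that case the clauses $B_{m-s+1},\dots,B_N$, which number at most $s$, are all fully marked. Then every occurrence of a late variable is marked, so every late variable is in $Z$.

\medskip
Let $\Gamma$ be the list of all new $A_i$, positive or not, whose heads lie in $Z$.

\medskip
\noindent\emph{Step 3: on the events of Steps 1 and 2, if $\Psi\wedge\Gamma$ is satisfiable then so is $\Phi_m$.}
Take an assignment satisfying $\Psi\wedge\Gamma$, and reset to true every variable that does not occur in $\Psi$. The assignment still satisfies $\Psi$ and all positive clauses of $\Gamma$. A bonus clause is positive, and its head is either absent from $\Psi$ or late. In the first case its head is true. In the second its head is in $Z$, so it is a positive clause of $\Gamma$. Either way it is satisfied.

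\medskip
\noindent\emph{Step 4: $\Gamma$ does no more harm than $2\eps n$ uniform clauses.}
Let $q(j)$ be the probability that $U_N$, together with an independent uniformly random list of $j$ clauses with distinct heads, is satisfiable. An initial segment of such a list is again such a list, so $q$ is nonincreasing.

The list $\Gamma$ is determined by $Z$ and the $A_i$, so it is independent of $\Psi'$, which has the same clauses as $\Psi$. It is selected by looking only at heads, in a way that treats all variables alike. So, given its length, it is a uniformly random list of clauses with distinct heads. Its length is dominated by a binomial $\mathrm{Bin}(s,\theta)$, which has mean $\eps n$. Therefore
\[
\Pr[\Psi\wedge\Gamma\sat]\ \ge\ q(\tfrac32\eps n)-o(1).
\]
Now consider the list of the last $2\eps n$ clauses of $U_{N+2\eps n}$. Its new clauses, given their number, also form a uniformly random list with distinct heads. Whp there are at least $\frac32\eps n$ of them, because each clause is new with probability at least $1-2\eps>\frac34$ whatever precedes it. Discarding the clauses that are not new gives
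\[
\Pr[U_{N+2\eps n}\sat]\ \le\ q(\tfrac32\eps n)+o(1).
\]
Since $N+2\eps n=m-2\eps n$, these two inequalities and Step 3 prove the lemma.
\end{proof}

\section{Discussion and Open Problems}

The argument shows that the threshold moves, but our $\eps$ is doubly exponentially small in $k$. For explicit densities one should still use the reduction to 2-SAT. In particular, we do not reprove the separate quantitative results for $k=l=2$, namely $1.055$ in \cite[Theorem 2]{Perkins} and $1.203$ in \cite{DDHM}. The reduction also finds a satisfying assignment in polynomial time, which our comparison does not.

Our rule must be told the target $m$, and it remembers which variables have been used. The rules of \cite{Perkins,DDHM} look only at the signs of the current offers. It would be good to handle these rules by comparison too.

\begin{question}
Can a comparison with the uniform formula show, for every $k$, that taking whichever of two clauses has more positive literals raises the threshold?
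\end{question}

\end{document}
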